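\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Szeg\H{o}-Weinberger type inequalities]{A short proof of the Szeg\H{o}-Weinberger type inequalities for symmetric domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_k(\Omega)$ denote the $k$-th Neumann eigenvalue of a bounded domain $\Omega\subset\mathbb{R}^N$ which avoids a ball $B_\alpha$, $\alpha\ge0$, and let $A$ be the spherical shell with inner radius $\alpha$ and the same measure as $\Omega$. Anoop, Bobkov, and Dr\'abek proved that $\mu_k(\Omega)\le\mu_k(A)$ for $k=2$ if $\Omega$ is centrally symmetric or symmetric of order $2$, for $k\le N+2$ if $\Omega$ is symmetric of order $4$, and for $k\le5$ if $\Omega$ is planar and symmetric of order $8$. We give a short proof of their theorem, including the case of equality. The low eigenvalues of the shell are ordered by one Wronskian identity, with no information on zeros of Bessel functions. Trial functions are found by averaging over spherical harmonics, and their orthogonality follows from changes of sign under rotations, with no computation of moments of $\Omega$.
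\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

This note is concerned with the free membrane problem
\begin{equation}\label{eq:EP}
\tag{$\mathcal{EP}$}
\left\{
\begin{aligned}
-\Delta u&=\mu u &&\text{in}~\Omega,\\
\frac{\partial u}{\partial n}&=0 &&\text{on}~\partial\Omega,
\end{aligned}
\right.
\end{equation}
understood in the weak sense, under the standing hypothesis
\begin{enumerate}[label={$\mathbf{(A_1)}$}]
\item\label{A1} $N\ge2$, and $\Omega$ is a bounded domain in $\mathbb{R}^N$ for which $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$.
\end{enumerate}
We list the eigenvalues with multiplicity as $0=\mu_1(\Omega)<\mu_2(\Omega)\le\mu_3(\Omega)\le\dots$

Among domains of a given measure, $\mu_2$ is largest for the ball. This is due to \textsc{Szeg\H{o}} \cite{szego} for simply connected planar domains and to \textsc{Weinberger} \cite{weinberger} in general. Symmetry makes higher eigenvalues accessible. \textsc{Hersch} \cite{hersch} showed that, among Jordan domains, the disk maximizes $\mu_3$ under a rotational symmetry of order $q\ge3$, and $\mu_4$ under a symmetry of order $4$. \textsc{Ashbaugh \& Benguria} \cite{AB} removed the topological restriction from the bound on $\mu_3$ when $q=4$.

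\textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD1} extended the bounds for order $4$ to all dimensions and sharpened them for domains with a hole, where a spherical shell takes the place of the ball. Their approach was later adapted by \textsc{Anoop \& Verma} \cite{AV} to $\mu_2,\dots,\mu_{N+1}$ in space forms, by \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD2} to a Robin condition on a spherical hole, and by \textsc{Basak \& Verma} \cite{BV} to Steklov problems.

Our purpose is to give a short proof of the main theorem of \cite{ABD1}. Write $B_\gamma=\{x\in\mathbb{R}^N:|x|<\gamma\}$, so that $B_0=\emptyset$. For $i<j$, let $R_{i,j}^{\vartheta}$ be the rotation about the origin through the angle $\vartheta$ in the plane $(x_i,x_j)$. As in \cite{ABD1}, all symmetries are taken about the centre of the balls $B_\gamma$.

\begin{definition}
We call $\Omega$ \textit{symmetric of order $q$} if $R_{i,j}^{2\pi/q}\Omega=\Omega$ for all $i<j$, and \textit{centrally symmetric} if $-\Omega=\Omega$.
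\end{definition}

The hole and the comparison domain are specified as follows:
\begin{enumerate}[label={$\mathbf{(A_2)}$}]
\item\label{A2} $0\le\alpha<\beta$, $\Omega\cap B_\alpha=\emptyset$, and $|\Omega|=|A|$, where $A:=B_\beta\setminus\overline{B_\alpha}$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.6]{ABD1}}]\label{thm}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $\Omega$ centrally symmetric or symmetric of order $2$,
\begin{equation}\label{eq:1}
\mu_2(\Omega)\le\mu_2(A).
\end{equation}
\item For $\Omega$ symmetric of order $4$,
\begin{gather}
\mu_i(\Omega)\le\mu_i(A)=\mu_2(A),\quad i=3,\dots,N+1,\label{eq:2}\\
\mu_{N+2}(\Omega)\le\mu_{N+2}(A).\label{eq:3}
\end{gather}
\item For $N=2$ and $\Omega$ symmetric of order $8$,
\begin{equation}\label{eq:4}
\mu_5(\Omega)\le\mu_4(A)=\mu_5(A).
\end{equation}
\end{enumerate}
Each of these inequalities is strict unless $\Omega$ and $A$ differ by a null set.
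\end{theorem}

\begin{remark}
In \cite{ABD1} it is assumed that $\Omega=\Omega_{\text{out}}\setminus\overline{\Omega}_{\text{in}}$ and $B_\alpha\subset\Omega_{\text{in}}$. This implies $\Omega\cap B_\alpha=\emptyset$, so Theorem \ref{thm} covers the original statement in full, including $\alpha=0$.
\end{remark}

We keep \textsc{Weinberger}'s trial functions, in which the radial profile of an eigenfunction of $A$ is continued by a constant. The radial comparison in Proposition \ref{prop:trial} is a condensed form of that in \cite[Section 2]{ABD1}, and the argument for the monotonicity of the profile is the one in \cite[Section 2]{AV}. The simplification lies in the two longest parts of the original proof.

The first is the fact that the eigenfunctions of $A$ of angular degree two precede all nonconstant radial ones. In \cite[Appendix A]{ABD1} this is obtained for the ball from two published bounds on zeros of Bessel functions and their derivatives. It is then carried over to shells by differentiating an eigenvalue with respect to $\alpha$, by Dirichlet domain monotonicity, and by spectral convergence as $\alpha\to0$. We observe instead that the classical lowering operator $\frac{d}{dr}+\frac Nr$ (see \cite{IH}) turns the increasing profile of degree two into a \textit{positive} solution of the equation of degree one. A Sturm comparison then settles all $\alpha\ge0$ and $N\ge2$ at once.

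The second is the construction of trial spaces. In \cite[Section 3 and Appendix B]{ABD1} it rests on an explicit orthogonal basis of quadratic harmonics, on tables of moments and gradients, and on a separate treatment of $N=2$. We never write down the trial function of degree two in \eqref{eq:3}. Its existence follows from the addition theorem for spherical harmonics (see \cite[Chapter IV]{SW}), and \textit{every} function of degree two has the required orthogonality, by elementary cases of Schur's lemma.

Section \ref{sec:spectrum} collects what we need about the shell, with two lemmas proved in Appendix \ref{sec:appendix}. Theorem \ref{thm} is proved in Section \ref{sec:proof}. Section \ref{sec:final} records two improvements that come with the method. No result of \cite{ABD1} or its sequels is used: we rely only on separation of variables, basic Sturm-Liouville theory, and the minimax principle.

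\section{Spectrum of \texorpdfstring{\eqref{eq:EP}}{(EP)} on the shell}\label{sec:spectrum}

We begin with the textbook facts, see \cite{CH,SW}. Put $r=|x|$, $\omega=x/|x|$, and $c_l=l(l+N-2)$ for $l\ge0$. Let $H_l$ be the space of real spherical harmonics of degree $l$, so that $-\Delta_{S^{N-1}}Y=c_lY$ for $Y\in H_l$. The coordinates $\omega_1,\dots,\omega_N$ form a basis of $H_1$. The space $H_2$ has dimension $(N+2)(N-1)/2\ge2$ and is spanned by the functions $\omega_i\omega_j$ and $\omega_i^2-\omega_j^2$, $i<j$.

Separation of variables in $A$ leads to the problem
\begin{equation}\label{eq:SL}
L_lv:=-v''-\frac{N-1}{r}v'+\frac{c_l}{r^2}v=\mu v\quad\text{in}~(\alpha,\beta),\qquad v'(\alpha)=v'(\beta)=0.
\end{equation}
If $\alpha=0$, the condition at $\alpha$ is replaced by boundedness, and then $v$ is $r^l$ times an even entire function. In either case $v$ is smooth on $[\alpha,\beta]$ and $r^{N-1}v'$ vanishes at both endpoints; for $l=0$, so does $v'$.

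Denote the eigenvalues of \eqref{eq:SL} by $\mu_{l,1}<\mu_{l,2}<\dots$ We have $\mu_{0,1}=0$, and $\mu_{l,j}$ increases strictly with $l$ by the minimax principle. The eigenfunction $v_l$ belonging to $\mu_{l,1}$ is chosen positive in $(\alpha,\beta)$. The Neumann spectrum of $A$ consists of the numbers $\mu_{l,j}$, each repeated $\dim H_l$ times.

The next two lemmas are proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:monotone}
If $l\ge1$, then $v_l'>0$ in $(\alpha,\beta)$ and $\mu_{l,1}>c_l/\beta^2$.
\end{lemma}

\begin{lemma}\label{lem:order}
$\mu_{2,1}<\mu_{0,2}$.
\end{lemma}

By Lemma \ref{lem:order} and the monotonicity in both indices, $\mu_{l,j}>\mu_{2,1}$ whenever $j\ge2$ or $l\ge3$. This identifies the bottom of the spectrum.

\begin{corollary}\label{cor}
We have $\mu_2(A)=\dots=\mu_{N+1}(A)=\mu_{1,1}$, and the next $\dim H_2$ eigenvalues of $A$ are equal to $\mu_{2,1}$.
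\end{corollary}

For $l\ge1$, set
$$
G_l(r)=v_l(\min\{r,\beta\}),\qquad V_l=\{G_l(r)Y(\omega):~Y\in H_l\}.
$$
The functions $G_l$, $G_l'$, and $G_l/r$ are bounded on $(\alpha,\infty)$, so $V_l\subset H^1(\Omega)$ under \ref{A1} and \ref{A2}. In place of Rayleigh quotients we use the symmetric bilinear form
$$
Q_\mu(f,g)=\int_\Omega(\nabla f\cdot\nabla g-\mu fg)\,dx,\qquad Q_\mu(f)=Q_\mu(f,f).
$$

\begin{proposition}\label{prop:trial}
Assume \ref{A1}, \ref{A2}, and $|\Omega\setminus A|>0$. Then for every $l\ge1$ there is $f\in V_l$ with $Q_{\mu_{l,1}}(f)<0$.
\end{proposition}

\begin{proof}
Write $G=G_l$, $c=c_l$, $\mu=\mu_{l,1}$, and
$$
F(r)=G'(r)^2+\Big(\frac{c}{r^2}-\mu\Big)G(r)^2.
$$
By \eqref{eq:SL}, $r^{N-1}F=(r^{N-1}GG')'$ in $(\alpha,\beta)$, whence $\int_AF\,dx=0$. For $\alpha<r<\beta$, Lemma \ref{lem:monotone} and $G'(\beta)=0$ give
$$
F(r)\ge\Big(\frac{c}{\beta^2}-\mu\Big)G(r)^2\ge\Big(\frac{c}{\beta^2}-\mu\Big)G(\beta)^2=F(\beta).
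$$
For $r>\beta$ we have $F(r)<F(\beta)$, since $G$ is a positive constant there. By \ref{A2}, $r>\beta$ a.e.\ in $\Omega\setminus A$, and $|\Omega\setminus A|=|A\setminus\Omega|$. Therefore
\begin{equation}\label{eq:F}
\int_\Omega F\,dx=\int_{\Omega\setminus A}F\,dx-\int_{A\setminus\Omega}F\,dx<F(\beta)\big(|\Omega\setminus A|-|A\setminus\Omega|\big)=0.
\end{equation}

Let $Y_1,\dots,Y_d$ be a basis of $H_l$, orthonormal for the uniform probability measure on $S^{N-1}$. The sums $\sum Y_k^2$ and $\sum|\nabla_{S^{N-1}}Y_k|^2$ are the same for all such bases. Rotations map such bases to one another, so both sums are constant on the sphere. They thus equal their mean values, which are $d$ and $cd$. Since $|\nabla(GY)|^2=(G')^2Y^2+r^{-2}G^2|\nabla_{S^{N-1}}Y|^2$, we get
$$
\sum_{k=1}^dQ_\mu(GY_k)=d\int_\Omega F\,dx<0,
$$
and one of the summands is negative.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

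The equalities between eigenvalues of $A$ in \eqref{eq:2} and \eqref{eq:4} are contained in Corollary \ref{cor}. If $|\Omega\setminus A|=0$, then $\Omega$ is an open subset of $A$ of full measure. Restriction from $A$ to $\Omega$ preserves Rayleigh quotients, so $\mu_k(\Omega)\le\mu_k(A)$ for all $k$. From now on we assume $|\Omega\setminus A|>0$ and prove the strict inequalities.

Fix $\mu>0$. Call $f$ \textit{negative} if $Q_\mu(f)<0$, and call $f,g$ \textit{orthogonal} if $Q_\mu(f,g)=0$. The constant $1$ is negative, and a negative function stays negative when $\mu$ increases. If $k$ negative functions are pairwise orthogonal, then $Q_\mu$ is negative definite on their $k$-dimensional span, and the minimax principle gives
$$
\mu_k(\Omega)<\mu.
$$
If $S\in O(N)$ and $S\Omega=\Omega$, then $Q_\mu(f\circ S,g\circ S)=Q_\mu(f,g)$. This yields two rules, valid for every $\mu$:
\begin{enumerate}[label={\rm(\alph*)}]
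\item\label{a} if $f\circ S=f$ and $g\circ S=-g$, then $f$ and $g$ are orthogonal;
\item\label{b} if $f\circ S=-g$ and $g\circ S=f$, then $f$ and $g$ are orthogonal and $Q_\mu(f)=Q_\mu(g)$.
\end{enumerate}
In \ref{a} we say that $S$ \textit{fixes} $f$ and \textit{reverses} $g$. Let $u_i=G_1(r)\omega_i$, $i=1,\dots,N$. These functions span $V_1$.

\subsection{Proof of \eqref{eq:1}}\label{sec:p1}
Take $\mu=\mu_{1,1}$. Each $u_i$ is reversed by $x\mapsto-x$, and also by the half-turn in any coordinate plane containing the $x_i$-axis. Under either hypothesis, \ref{a} shows that $V_1$ is orthogonal to $1$. By Proposition \ref{prop:trial}, $V_1$ contains a negative function. Hence $\mu_2(\Omega)<\mu_{1,1}=\mu_2(A)$.

\subsection{Proof of \eqref{eq:2}}\label{sec:p2}
Again take $\mu=\mu_{1,1}$. The quarter-turn $R_{i,j}^{\pi/2}$ replaces $(x_i,x_j)$ by $(-x_j,x_i)$, so \ref{b} applies to the pair $u_i,u_j$. Thus $u_1,\dots,u_N$ are pairwise orthogonal and share the same value of $Q_\mu$. This value is negative, because their span contains a negative function. They are orthogonal to $1$ by Section \ref{sec:p1}, as order $4$ implies order $2$. Hence $\mu_{N+1}(\Omega)<\mu_{1,1}$, which gives \eqref{eq:2}.

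\subsection{Proof of \eqref{eq:3}}\label{sec:p3}
Take $\mu=\mu_{2,1}>\mu_{1,1}$. The functions $1,u_1,\dots,u_N$ are still negative and pairwise orthogonal. We claim that all of $V_2$ is orthogonal to them. It suffices to consider
$$
g=G_2(r)\,\omega_i\omega_j\qquad\text{or}\qquad g=G_2(r)(\omega_i^2-\omega_j^2),\qquad i<j.
$$
The quarter-turn $R_{i,j}^{\pi/2}$ reverses $g$, while it fixes $1$ and every $u_k$ with $k\ne i,j$. The half-turn $R_{i,j}^{\pi}$ fixes $g$, while it reverses $u_i$ and $u_j$. The claim follows from \ref{a}. Adding a negative function from $V_2$, provided by Proposition \ref{prop:trial}, we obtain $\mu_{N+2}(\Omega)<\mu_{2,1}=\mu_{N+2}(A)$.

\subsection{Proof of \eqref{eq:4}}
Keep $\mu=\mu_{2,1}$. In polar coordinates, $V_2$ is spanned by $G_2(r)\cos2\theta$ and $G_2(r)\sin2\theta$, and \ref{b} applies to this pair with $S=R_{1,2}^{\pi/4}$. As in Section \ref{sec:p2}, the two functions are orthogonal and both are negative. Since order $8$ implies order $4$, they are orthogonal to $1,u_1,u_2$ by Section \ref{sec:p3}. Hence $\mu_5(\Omega)<\mu_{2,1}=\mu_5(A)$. \qed

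\section{Final comments}\label{sec:final}

The following improvements are not needed for Theorem \ref{thm}. In both we assume \ref{A1}, \ref{A2}, and $|\Omega\setminus A|>0$.

\begin{enumerate}
\item \textit{If $N=2$ and $\Omega$ is symmetric of order $q$, then $\mu_k(\Omega)<\mu_k(A)$ for $2\le k\le\min\{q,5\}$.}

Indeed, the minimax principle also holds for complex subspaces, with $Q_\mu$ extended as a Hermitian form. Let $f_0=1$ and $f_m=G_{|m|}(r)e^{\mathrm{i}m\theta}$, and take the first $k$ of the functions $f_0,f_1,f_{-1},f_2,f_{-2}$. The rotation through $2\pi/q$ multiplies them by distinct roots of unity, so they are pairwise orthogonal. For $l=|m|\ge1$, the number $Q_{\mu_{l,1}}(f_m)$ is the integral in \eqref{eq:F}. By Corollary \ref{cor}, all $k$ functions are therefore negative for $\mu=\mu_k(A)$.

In particular, \eqref{eq:2} holds in the plane for order $3$, and \eqref{eq:4} holds for order $7$. Thus two of the counterexamples asked for in \cite[Section 6]{ABD1} do not exist.

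\item \textit{If $N\ge3$ and $\Omega$ is symmetric of order $4$, then $\mu_{2N}(\Omega)<\mu_{2,1}=\mu_{2N}(A)$.}

Take $\mu=\mu_{2,1}$. By Section \ref{sec:p3}, it is enough to find an $(N-1)$-dimensional subspace of $V_2$ on which $Q_\mu$ is negative definite. In the proof of Proposition \ref{prop:trial}, choose a basis of $H_2$ made of multiples of the $\omega_i\omega_j$ and of harmonics $\sum a_i\omega_i^2$ with $\sum a_i=0$. If some $G_2\omega_i\omega_j$ is negative, then by \ref{b} the $N-1$ functions $G_2\omega_i\omega_k$, $k\ne i$, are negative and pairwise orthogonal. Otherwise some $G_2\sum a_i\omega_i^2$ is negative. Quarter-turns generate all permutations of $\omega_1^2,\dots,\omega_N^2$, so $Q_\mu(G_2\sum a_i\omega_i^2)=s\sum a_i^2+t(\sum a_i)^2$ with constants $s,t$. Then $s<0$, and the hyperplane $\sum a_i=0$ gives the required subspace.
\end{enumerate}

\appendix
\section{}\label{sec:appendix}

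Here we prove the two lemmas of Section \ref{sec:spectrum}.

\begin{proof}[Proof of Lemma \ref{lem:monotone}]
The function $\phi=r^{N-1}v_l'$ vanishes at $\alpha$ and $\beta$, and
$$
\phi'=r^{N-1}\Big(\frac{c_l}{r^2}-\mu_{l,1}\Big)v_l.
$$
So $\phi'$ has mean zero on $(\alpha,\beta)$ and has the sign of the strictly decreasing function $c_l/r^2-\mu_{l,1}$. It must therefore be first positive and then negative. This gives $c_l/\beta^2<\mu_{l,1}$ and $\phi>0$ in $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
We compare two solutions of equations with the operator $L_1$. Since $c_1=N-1$ and $c_2=2N$, expanding the products shows that
$$
L_2=\Big(\frac1r-\frac{d}{dr}\Big)\Big(\frac{d}{dr}+\frac Nr\Big),\qquad
L_1=\Big(\frac{d}{dr}+\frac Nr\Big)\Big(\frac1r-\frac{d}{dr}\Big).
$$
Hence $y=v_2'+Nv_2/r$ satisfies $L_1y=\mu_{2,1}y$. The function $y$ is smooth on $[\alpha,\beta]$, and it is positive on $(\alpha,\beta]$ by Lemma \ref{lem:monotone}.

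Next, as in \cite[Appendix A]{ABD1}, let $z$ be the derivative of an eigenfunction belonging to $\mu_{0,2}$. Differentiating \eqref{eq:SL} with $l=0$ gives $L_1z=\mu_{0,2}z$. Also $z(\alpha)=z(\beta)=0$, and $z\not\equiv0$ because $\mu_{0,2}>0$. Changing the sign of $z$ if necessary, choose $\alpha\le a<b\le\beta$ with $z>0$ in $(a,b)$ and $z(a)=z(b)=0$. Then $z'(a)\ge0>z'(b)$, the strict inequality coming from uniqueness for the initial value problem at $b$. Integrating the identity
$$
\big(r^{N-1}(y'z-yz')\big)'=(\mu_{0,2}-\mu_{2,1})\,r^{N-1}yz
$$
over $(a,b)$, we find
$$
(\mu_{0,2}-\mu_{2,1})\int_a^br^{N-1}yz\,dr=a^{N-1}y(a)z'(a)-b^{N-1}y(b)z'(b)>0.
$$
The integral on the left is positive, so $\mu_{0,2}>\mu_{2,1}$.
\end{proof}

\end{document}
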